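# Exact crossover to anomalous heat transfer in the one-dimensional multi-particle-collision fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the one-dimensional multi-particle-collision (MPC) fluid show a kinetic plateau of the thermal conductivity, followed by growth with exponent 1/3. We prove this behavior in the limit of high density $\rho$, for any fixed collision time $\tau$, starting from the microscopic dynamics. The Green–Kubo conductivity at time $t$ is $\kappa=\rho\,[3\tau/4+3D\,\Phi(t/t_*)+o(1)]$. Here $D$ is an explicit sound damping constant, $t_*=4\rho^2D^3$, and $\Phi$ is a universal function determined by the stochastic Burgers equation. It follows that (1) the normal and anomalous contributions add, with no free parameter; (2) the anomalous one starts as $\sqrt{2t/(\pi D)}$ and then becomes of order $(\rho t)^{1/3}$, with constants independent of $\tau$; (3) for weak interaction the crossover length grows as the cube of the mean free path.

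## I. Introduction

Fourier's law is expected to fail in one-dimensional fluids that conserve momentum. Renormalization [1] and nonlinear fluctuating hydrodynamics [2,3] predict a conductivity that grows as $L^{1/3}$ with the length $L$. The growth is attributed to two sound modes, each obeying a stochastic Burgers equation.

MPC dynamics [4] is a convenient model on which to test this prediction. Luo and Lepri [5] simulated it in one, two and three dimensions, and further simulations appear in [6]. In one dimension they found the exponent 1/3 for frequent collisions and a plateau for rare ones. They interpreted the plateau through a decomposition of the heat flux into a normal and an anomalous part, proposed in [7] and tested on the MPC fluid in [8]. A related hydrodynamic theory of the crossover is given in [9]. These works rest on simulation and on heuristic arguments.

Rigorous results mostly concern oscillator chains with conservative noise. The harmonic chain has exponent 1/2 [10], and for exponential interactions the exponent lies between 1/4 and 1/2 [11]. The closest result is that of Hayashi and Olla [12], who showed that the two phonon fields of a weakly anharmonic chain converge to uncoupled stochastic Burgers equations. Convergence of fields does not by itself determine the conductivity, which involves the heat current summed over the whole system.

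In this work we determine the Green–Kubo conductivity of the dense MPC fluid throughout the crossover. To our knowledge, this is the first proof of the 1/3 law in a scaling limit of a fluid with conserved mass, momentum and energy. The exponent itself is that of the Burgers equation, established by Balázs, Quastel and Seppäläinen [13]. We use resolvent hierarchies as in [14,15], and Lemma 6 plays the role of the second-order Boltzmann–Gibbs principle of [16]. The main new ingredient is an exact relation that the collision rule imposes on correlation kernels of three consecutive orders.

Section II defines the model and Section III states the results. Section IV proves uniform bounds on equilibrium correlations, and Section V derives the equations of the sound modes. Section VI identifies the crossover function and completes the proof.

## II. Mesoscopic fluid and Green–Kubo formula

We set the particle mass, the temperature, $k_B$ and the cell size equal to one. The particles move on a ring of $L$ fixed cells. Each step consists of a free flight $x_i\to x_i+\tau v_i$ followed by a collision in every cell.

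The collision rule is that of [5,17], namely $v_i\to A\omega_i+B$. The $\omega_i$ are independent Gaussians, and $A\ge0$ and $B$ restore the momentum and energy of the cell. Equivalently, the new velocities are uniform on the sphere where these two quantities are fixed.

The equilibrium state is the Poisson process of intensity $\rho\,dx\,M(v)dv$, where $M$ is the standard Gaussian density. It is invariant under both stages of the dynamics. Let $H_k$ be the Hermite polynomials, so that $H_2=v^2-1$ and $H_3=v^3-3v$. The total heat current is

$$\mathcal J=\tfrac12\sum_iH_3(v_i).$$

At zero total momentum it equals the current $\frac12\sum_i v_i^3$ of [5].

Let $\mathcal J_k$ be its value during the $k$th flight, and let $C_k=L^{-1}\mathbb E[\mathcal J_0\mathcal J_k]$. With $n=\lfloor t/\tau\rfloor$, the Green–Kubo conductivity at time $t$, in its Einstein–Helfand form, is

$$\kappa(t)=\frac{\tau}{2nL}\,\mathbb E\Big(\sum_{k=0}^{n-1}\mathcal J_k\Big)^2=\tau\Big[\frac{C_0}2+\sum_{k=1}^{n-1}\Big(1-\frac kn\Big)C_k\Big].\tag{1}$$

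## III. 1D fluid at high density

### A. Crossover law

Put $\theta_m=2\pi m\tau$ and $g_m=e^{-\theta_m^2/2}$, and define

$$D=\frac\tau2+\frac5{72\tau}+\frac1{3\tau}\sum_{m\ge1}\frac{g_m}{(2\pi m)^2}\Big[\frac{g_m\theta_m^2(3-\theta_m^2)}{1-g_m}-\theta_m^4+7\theta_m^2-5\Big],\qquad t_*=4\rho^2D^3.\tag{2}$$

Lemma 7 shows that $D\ge\tau/2$. The series is exponentially small for large $\tau$.

The reference equation is the stochastic Burgers equation

$$\partial_u\phi=\partial_x^2\phi-\partial_x\phi^2+\sqrt2\,\partial_x\xi,\tag{3}$$

where $\xi$ is space-time white noise. Let $\mathcal S(u,dx)$ be the two-point correlation measure of its stationary Hopf–Cole solution [13].

We also need the resolvent hierarchy of (3). Let $\mathcal H_n$ be the space of symmetric functions on $\mathbb R^n$ that are invariant under common translations and belong to $H^1$ modulo these translations. The symbol $\int'$ denotes integration with one variable fixed. For $s>0$, $V,V'\in\mathcal H_n$ and $V''\in\mathcal H_{n+1}$, set

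$$\mathfrak d(V,V')=\frac1{n!}\int'(sVV'+\nabla V\cdot\nabla V'),\qquad |V|_s^2=\mathfrak d(V,V),$$

$$\mathfrak a(V,V'')=\frac1{(n-1)!}\int'\partial_1V(x_1,\dots,x_n)\,V''(x_1,x_1,x_2,\dots,x_n).$$

The hierarchy for $R_n\in\mathcal H_n$, with $R_1=0$, is

$$\mathfrak d(V,R_n)+\mathfrak a(V,R_{n+1})-\mathfrak a(R_{n-1},V)=\mathbf 1_{n=2}\,V(0,0)\qquad(V\in\mathcal H_n,\ n\ge2).\tag{4}$$

We will show that it has exactly one solution for which $|R_n|_s$ grows at most polynomially in $n$. Write $R(s)=R_2(0,0)$.

**Theorem 1.** *There is a continuous function $\Phi$ on $(0,\infty)$, determined by $\int_0^\infty e^{-su}u\,\Phi(u)\,du=R(s)/s^2$, with the following properties.*

*(a) Fix $\tau>0$, and let $\rho\to\infty$ and $L/\rho\to\infty$. Then, uniformly for $u$ in compact subsets of $(0,\infty)$,*

$$\frac{\kappa(ut_*)}{\rho}\longrightarrow\frac{3\tau}4+3D\,\Phi(u).\tag{5}$$

*(b) As $u\to0$, $\Phi(u)\sim\frac43\sqrt{u/(2\pi)}$.*

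*(c) There are absolute constants $u_0,c_1,c_2>0$ such that, for $u\ge u_0$,*

$$\Phi(u)=\frac1{2u}\int x^2\,\mathcal S(u,dx)-1,\qquad c_1u^{1/3}\le\Phi(u)\le c_2u^{1/3}.$$

Any sequence with $L/\rho\to\infty$ is allowed, so (a) covers the case in which the thermodynamic limit is taken first.

### B. Normal and anomalous contributions

Equation (5) gives the decomposition $\kappa=\kappa_N+\kappa_A$, with $\kappa_N=3\rho\tau/4$. Since $\rho D(t/t_*)^{1/3}=(\rho t/4)^{1/3}$, parts (a) and (c) have the following consequence.

**Corollary.** *There are absolute constants $c_1',c_2'>0$ with this property. For every $\tau>0$ and $u_1>u_0$, if $\rho$ and $L/\rho$ are large enough, then*

$$c_1'(\rho t)^{1/3}\le\kappa(t)-\tfrac34\rho\tau\le c_2'(\rho t)^{1/3}\qquad\text{for }u_0t_*\le t\le u_1t_*.$$

By (b), the anomalous term in (5) reduces to $\sqrt{2t/(\pi D)}$ when $t/t_*$ is small. This is the mode-coupling contribution of two diffusively damped sound modes. Thus the additive ansatz of [5,7] is exact for the Green–Kubo conductivity in this limit, but its anomalous term is not a single power law.

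The truncation used in [5] is $t=L/v_s$, and here $v_s=\sqrt3$. For $L$ of order $\rho^2$, the theorem gives

$$\kappa(L/v_s)=\rho\Big[\frac{3\tau}4+3D\,\Phi(L/L_*)+o(1)\Big],\qquad L_*=4\sqrt3\,\rho^2D^3.$$

For large $\tau$ we have $L_*\simeq\frac{\sqrt3}2\rho^2\tau^3$. This is the cubic dependence on the mean free path predicted in [7], now with its prefactor and its dependence on density.

## IV. Equilibrium correlations

### A. Resolvent equation

We measure lengths in units of $2\rho D^2$. The cell size is then $h=1/(2\rho D^2)\to0$, and the ring has length $\Lambda=hL\to\infty$. The Poisson intensity becomes $\epsilon^{-2}\nu$, where

$$\nu=dx\,M(v)dv,\qquad\epsilon=\sqrt2\,Dh.$$

Also $\tau/t_*=\tau Dh^2$. We write $z=(x,v)$, $\bar x=h\lfloor x/h\rfloor$ and $y=(x-\bar x)/h$.

For a function $F$ of the configuration $\eta$, let $\nabla_zF(\eta)=F(\eta+\delta_z)-F(\eta)$. Its kernels are $F_n=\epsilon^{-n}\mathbb E[\nabla_{z_1}\cdots\nabla_{z_n}F]$. The Fock space identity [18] states that, for square-integrable $F$ and $G$,

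$$\mathbb E[FG]=\sum_{n\ge0}\frac{(F_n,G_n)}{n!},\qquad(F_n,G_n)=\int F_nG_n\,d\nu^n.$$

For functions and kernels invariant under a common shift by one cell, we use norms per unit length: $\|F\|^2=\Lambda^{-1}\mathbb EF^2$ and $\|F_n\|^2=\Lambda^{-1}(F_n,F_n)$.

Free flight acts as a unitary operator $U$. On kernels,

$$(UF)_n=S^{\otimes n}F_n,\qquad Sf(x,v)=f(x+h\tau v,v).$$

The collision acts as the conditional expectation $\Pi$ given the positions and the momentum and energy of each cell. The transition operator is $U\Pi$.

Let $j=\epsilon\sum_iH_3(v_i)$. Since $Uj=j$,

$$C_0=\tfrac32\rho,\qquad C_k=\tfrac\rho4\big\langle j,(\Pi U\Pi)^{k-1}\Pi j\big\rangle\quad(k\ge1).$$

Take $\delta=s\tau Dh^2$. We allow $s$ to depend on $h$, provided it has a positive limit. Let $W=\Pi W$ solve

$$(1+\delta)W-\Pi UW=h\,\Pi j.\tag{6}$$

Summing the geometric series gives

$$\frac\tau\rho\Big[\frac{C_0}2+\sum_{k\ge1}\frac{C_k}{(1+\delta)^k}\Big]=\frac{3\tau}4+\frac\tau4\,\mathcal E,\qquad\mathcal E=h^{-1}\langle j,W\rangle.\tag{7}$$

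Pairing (6) with $W$ gives

$$\mathcal E=s\tau D\|W\|^2+\tfrac12h^{-2}\|(1-U)W\|^2.\tag{8}$$

Our aim is to show that $\mathcal E\to12DR(s)/\tau$. In this section, $\lesssim$ hides constants that depend only on $\tau$ and $s$.

### B. Collision and streaming

Let $\mathfrak k=L^2([0,1)\times\mathbb R,\,dy\,M(v)dv)$ be the one-particle space of a cell, with inner product $\langle\cdot,\cdot\rangle$. Let $p$ be the orthogonal projection on the collision invariants $b(y)+\beta v+\gamma H_2(v)$. Let $p_0$ be the average over $v$, and put $Q=1-p_0$. These operators act cell by cell and, on a kernel, in its first variable. We write $\langle\cdot,\cdot\rangle_c$ for the inner product of $\mathfrak k^{\otimes k}$ with all $k$ variables in the cell $c$.

**Lemma 1.** *Let $\chi\in\mathfrak k$ with $p\chi=0$. There is a symmetric $K\in\mathfrak k^{\otimes3}$ with $\|K\|\lesssim\|\chi\|$ and $p_0^{\otimes3}K=0$ that has the following properties. Let $K'$ be its integral over one variable. Then*

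$$\langle K',e\otimes e\rangle=-\tfrac12\langle\chi,e^2\rangle\qquad\text{for }e\in\operatorname{span}(1,v,v^2).\tag{9}$$

*For every cell $c$, every $n\ge1$ and almost every $z'=(z_2,\dots,z_n)$,*

$$\langle\chi,W_n(\cdot,z')\rangle_c+\epsilon\langle K',W_{n+1}(\cdot,\cdot,z')\rangle_c+\frac{\epsilon^2}3\langle K,W_{n+2}(\cdot,\cdot,\cdot,z')\rangle_c=0.\tag{10}$$

*Proof.* Let $\Pi_3$ average a function of three particles over the rotations of $(v_1,v_2,v_3)$ about the axis $(1,1,1)$. We seek $K=(1-\Pi_3)\sum_i\vartheta(z_i)$ with $p\vartheta=0$. Its one-particle marginal is $(1-\mathcal T)\vartheta$, where $\mathcal T\vartheta$ is the marginal of $\Pi_3\sum_i\vartheta(z_i)$.

For standard Gaussians $v,v'$ with correlation $r$, we have $\mathbb E[H_k(v')\mid v]=r^kH_k(v)$. Therefore

$$\mathcal T[b(y)H_k]=\mu_k\Big(b+2\int_0^1b\Big)H_k,\qquad\mu_k=\int_0^{2\pi}\Big(\frac{1+2\cos\varphi}3\Big)^k\frac{d\varphi}{2\pi}.$$

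Here $\mu_1=\mu_2=1/3$, $\mu_3=7/27$, and $|\mu_k|\le\mu_4=19/81$ for $k\ge4$. The kernel of $p$ is spanned by the functions $bH_k$ with $k\ge1$ and $\int b=0$, together with the $H_k$ with $k\ge3$. Hence $\|\mathcal T\|\le7/9$ on this space. Taking $\vartheta=(1-\mathcal T)^{-1}\chi$ gives a kernel $K$ with marginal $\chi$.

This $K$ is orthogonal to every $\Pi_3$-invariant function. Functions of the positions give $p_0^{\otimes3}K=0$, and the function $(\sum_ie(v_i))^2$ gives (9).

Finally, add three particles to the cell $c$. Since $W=\Pi W$, the function $W(\eta+\delta_{\zeta_1}+\delta_{\zeta_2}+\delta_{\zeta_3})$ is $\Pi_3$-invariant in $\zeta$. So is its kernel of order $n-1$, which equals

$$\sum_{A\subset\{1,2,3\}}\epsilon^{|A|}W_{n-1+|A|}(\zeta_A,z').$$

Pairing it with $K$ gives (10). ∎

Let $\partial F=h^{-1}[F(x_1+h,\dots)-F(x_1,\dots)]$.

**Lemma 2.** *For a one-particle function $f$, with norms in $L^2(\nu)$,*

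$$h\|\partial Qf\|\lesssim\|(1-p)f\|+\|(1-p)Sf\|.$$

*Proof.* We may assume that $f=pf$, with coefficients $\beta_c,\gamma_c$ in the cell $c$. Use units in which cells have length one. Consider the rectangle $x\in[0,1)$, $x'=x+\tau v\in[-1,1)$, on which $\nu$ is comparable to $dx\,dx'$. Let $\tilde\gamma$ be the coefficient of $H_2$ in $pSf$ in the cell $0$, and let $\mathbf 1_\pm$ indicate the sign of $x'$.

Modulo functions of $x$ alone and of $x'$ alone, $(1-p)Sf$ equals

$$-\frac{\beta_0-\beta_{-1}}\tau\,x\mathbf 1_++\frac{\gamma_0-\gamma_{-1}}{\tau^2}\,x^2\mathbf 1_+-\frac{2xx'}{\tau^2}\big[(\gamma_0-\tilde\gamma)\mathbf 1_++(\gamma_{-1}-\tilde\gamma)\mathbf 1_-\big].$$

The four functions $x\mathbf 1_+$, $x^2\mathbf 1_+$ and $xx'\mathbf 1_\pm$ are linearly independent modulo that closed subspace. Indeed, no nonzero combination has an $x$-derivative independent of $x'$. Hence $|\beta_0-\beta_{-1}|^2+|\gamma_0-\gamma_{-1}|^2$ is bounded by a constant times the squared norm of $(1-p)Sf$ over the cell $0$. Sum over the cells. ∎

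### C. Uniform bounds

Define the norm of a kernel on the diagonal by

$$\operatorname{tr}(F)^2=\frac1{\Lambda h}\int_{\bar x_1=\bar x_2}|F|^2\,d\nu^n.$$

A function on a discrete ring is at most its mean plus its total variation. Applying this to $|F|^2$ as a function of $\bar x_1$ gives

$$\operatorname{tr}(F)^2\le\Lambda^{-1}\|F\|^2+2\|F\|\,\|\partial F\|.\tag{11}$$

Also, by Cauchy–Schwarz, shifting $x_1$ by $r\in h\mathbb Z$ changes $F$ by at most $|r|^{1/2}\|\partial F\|$ in the diagonal norm.

**Lemma 3.** *We have $\mathcal E\lesssim1$. Uniformly in $n$, $h$ and $\Lambda\ge1$,*

$$\|W_n\|+h^{-1}\|(1-S^{\otimes n})W_n\|\lesssim\sqrt{n!},$$

$$h^{-1}\|(1-p)W_n\|+\|\partial QW_n\|+\operatorname{tr}(QW_n)\lesssim(n+2)\sqrt{n!}.$$

*The trace term is present for $n\ge2$.*

*Proof.* We may assume $\mathcal E>0$. Let $q_n$, $b_n$ and $t_n$ be the three terms on the left of the second line, each divided by $\sqrt{n!\,\mathcal E}$. By (8), the left side of the first line is $\lesssim\sqrt{n!\,\mathcal E}$.

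Apply Lemma 2 in the first variable. Streaming is unitary in the other variables, so

$$\|(1-p)S_1W_n\|=\|(1-p)S^{\otimes n}W_n\|\le\|(1-p)W_n\|+\|(1-S^{\otimes n})W_n\|.$$

It follows that $b_n\lesssim q_n+1$.

Next use (10), taking for $\chi$ the restriction of $(1-p)W_n(\cdot,z')$ to the cell $c$. Since $p_0^{\otimes2}K'=0$, we can write

$$K'=(Q\otimes1)K'+(p_0\otimes Q)K'.\tag{12}$$

By symmetry of $W_{n+1}$, summing over $c$ and integrating over $z'$ gives

$$\|(1-p)W_n\|\lesssim\epsilon\operatorname{tr}(QW_{n+1})+\epsilon^2h^{-1}\|W_{n+2}\|.$$

Thus $q_n\lesssim\sqrt{n+1}\,t_{n+1}+n+2$. Equation (11) gives $t_n\lesssim1+\sqrt{b_n}$. Altogether,

$$b_n\lesssim n+2+\sqrt{(n+1)b_{n+1}}.$$

The number $b_*=\sup_nb_n/(n+2)$ is finite, because $\|\partial\|\le2/h$. It satisfies $b_*\lesssim1+\sqrt{b_*}$, so $b_*\lesssim1$. The bounds on $q_n$ and $t_n$ follow.

Finally, $pH_3=0$ implies $\mathcal E\le\sqrt6\,q_1\sqrt{\mathcal E}$. Hence $\mathcal E\lesssim1$. ∎

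## V. Hydrodynamic modes

In this section constants may also depend on $n$ and on the test functions. For a shift-invariant kernel $F$ we use

$$|(G,F)|\lesssim\|F\|\sum_k\|G\,\mathbf 1_{k\le x_1<k+1}\|_{L^2(\nu^n)}.$$

Every Taylor remainder below is a power of $h$ times a function bounded by a polynomial in the velocities. That function is supported where $|x_i|\lesssim1+h|v_i|$. The Gaussian weight therefore makes the sum bounded for it, and the remainder keeps its order after pairing.

### A. Slow modes

An orthonormal basis of $\operatorname{span}(1,v,v^2)$ is

$$e_\pm=\frac{v^2\pm\sqrt3\,v}{\sqrt6},\qquad e_0=\frac{v^2-3}{\sqrt6}.$$

These are the sound modes and the heat mode. With $c_\pm=\pm\sqrt3$ and $c_0=0$,

$$(v-c_a)e_a=H_3/\sqrt6,\qquad\langle H_3,e_\pm^2\rangle=\pm2\sqrt3,\qquad\langle H_3,e_0^2\rangle=0.\tag{13}$$

**Lemma 4.** *Let $f_1,\dots,f_n$ satisfy $pf_i=f_i$ and $|f_i|\lesssim1+v^2$. For a partition $P$ of $\{1,\dots,n\}$, put $f_P=\bigotimes_{B\in P}\prod_{i\in B}f_i$. Then*

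$$\sum_P\epsilon^{n-|P|}\Big(f_P,\big[s\tau D+h^{-2}(1-S^{\otimes|P|})\big]W_{|P|}\Big)=h^{-1}\epsilon^{n-1}(f_1\cdots f_n,H_3).\tag{14}$$

*Proof.* Let $f=\sum_i\lambda_if_i$ with small $\lambda_i$. The function $\exp(\epsilon\sum_{z\in\eta}f(z))$ is square integrable and $\Pi$-invariant. After division by its mean, its kernels are $((e^{\epsilon f}-1)/\epsilon)^{\otimes k}$. Pair it with (6), apply $\partial_{\lambda_1}\cdots\partial_{\lambda_n}$ at $\lambda=0$, and divide by $h^2$. ∎

Regard $W_n$ as a function of $(\bar x_1,\dots,\bar x_n)$ with values in $\mathfrak k^{\otimes n}$, as in two-scale convergence [19]. By Lemma 3 and a diagonal argument, along a subsequence every $W_n$ converges weakly in $L^2_{\rm loc}(\mathbb R^n;\mathfrak k^{\otimes n})$. The limit $W_n^\infty$ is invariant under common translations and square integrable modulo them. Limits in this section are taken along this subsequence.

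**Lemma 5.** *We have $W_1^\infty=0$. For $n\ge2$,*

$$W_n^\infty=\sum_{a\in\{0,\pm\}}W_n^a\,e_a^{\otimes n},\qquad W_n^a\in\mathcal H_n,\qquad|W_n^a|_s\le Cn^{3/2},$$

*with $C$ independent of $n$.*

*Proof.* Put $\Delta=-\lfloor y-\tau v\rfloor$, so that $\int_0^1\Delta\,dy=\tau v$. Extending functions of $y$ periodically, we have

$$S^*[\psi(\bar x)\chi(y,v)]=\psi(\bar x-h\Delta)\,\chi(y-\tau v,v).\tag{15}$$

By Lemma 3, $W_n^\infty$ is invariant under the simultaneous shifts $y_i\to y_i+\tau v_i$. Its Fourier coefficient of index $\mathbf m\ne0$ in $y$ must vanish, since $e^{2\pi i\tau\mathbf m\cdot\mathbf v}\ne1$ almost everywhere. Lemma 3 also gives $pW_n^\infty=W_n^\infty$ in each variable. Thus $W_n^\infty$ is a sum of terms $W^{a_1\dots a_n}(x)\,e_{a_1}\otimes\dots\otimes e_{a_n}$.

For $n=1$, the conserved sums $\sum_ie_a(v_i)$ are orthogonal to $j$, and hence to $W$. Therefore $W_1^\infty=0$.

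For $n\ge2$, take $f_i=\psi_i(\bar x)e_{a_i}$ with $\psi_i\in C_c^\infty$, and multiply (14) by $h$. By Lemma 3,

$$h^{-1}\Big(\bigotimes f_i-\bigotimes S^*f_i,\;W_n\Big)\to0.$$

Equations (13) and (15) turn this into $\sum_ic_{a_i}\partial_iW^{a_1\dots a_n}=0$. If the $a_i$ are not all equal, the function is invariant along a direction that is not a common translation. Being square integrable, it vanishes.

The last bound follows from the bound on $\partial QW_n$, because $Qe_a\ne0$ for each $a$. ∎

### B. Heat current

**Lemma 6.** *Let $p\chi=0$ and $\psi\in C_c^\infty(\mathbb R^n)$. For $n\ge2$,*

$$\epsilon^{-1}\big(\psi(\bar x)\,\chi\otimes e_a^{\otimes(n-1)},W_n\big)\to\tfrac12\langle\chi,e_a^2\rangle\int\psi(x)\,W_{n+1}^a(x_1,x_1,x_2,\dots,x_n)\,dx.$$

*For $n=1$ the same holds with the right side summed over $a$.*

*Proof.* Insert (10). Each term of the decomposition of $K$ analogous to (12) carries a factor $Q$. The contribution of $K$ is therefore $O(\epsilon h^{-1/2}\operatorname{tr}(QW_{n+2}))$, which tends to zero.

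Split $K'$ as in (12). In each part, average the position of the variable carrying $Q$ over a window of fixed length $r$. By the remark after (11) and Lemma 3, the error is $O(r^{1/2})$, uniformly in $h$. Weak convergence applies to the averaged expression.

Now let $r\to0$, using the continuity of $H^1$ traces. The two parts add up to the coefficient $-\langle K',e_a\otimes e_a\rangle$, which is given by (9). ∎

Taking $n=1$ and $\chi=H_3$, we obtain from (13)

$$\mathcal E\to\sqrt6\,D\,\big[W_2^+(0,0)-W_2^-(0,0)\big].\tag{16}$$

### C. Sound modes

Fix a sign, and write $e=e_\pm$ and $c=c_\pm$. For a periodic function $b$, let $b^\flat=b(y-\tau v)$, and define

$$\chi_1=(\Delta-c\tau)e+b-b^\flat,\qquad\chi_2=\tfrac12(c^2\tau^2-\Delta^2)e-c\tau b+\Delta b^\flat.$$

**Lemma 7.** *There is a bounded real function $b$ of mean zero for which*

$$p\chi_1=0,\qquad\langle\chi_1,e^2\rangle=\pm\sqrt2\,\tau,\qquad\|\chi_1\|^2=2\tau D,\qquad\langle\chi_2,e\rangle=-\tau D.$$

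*Moreover $D\ge\tau/2$.*

*Proof.* Let $\sigma(y)=y-\lfloor y\rfloor-\frac12=\sum_{m\ne0}\hat\sigma_me^{2\pi imy}$, where $|\hat\sigma_m|=1/(2\pi|m|)$. Then $\Delta=\tau v+\sigma(y-\tau v)-\sigma(y)$. With $b=\sum_{m\ne0}\hat\sigma_mB_me^{2\pi imy}$,

$$\chi_1=\frac{\tau H_3}{\sqrt6}+\sum_{m\ne0}\hat\sigma_me^{2\pi imy}(e^{-i\theta_mv}-1)(e-B_m).$$

Each term of the sum has zero velocity average if we choose

$$\sqrt6\,B_m=1+\frac{g_m(\theta_m^2\pm i\sqrt3\,\theta_m)}{1-g_m}.$$

Then $p\chi_1=0$. The function $b-\sigma/\sqrt6$ is smooth, so $b$ is bounded. The value of $\langle\chi_1,e^2\rangle$ follows from (13).

To compute the norm, write $\sqrt6\,e-1=H_2\pm\sqrt3\,v$. The even part of its square is $H_4+7H_2+5$. Using $\mathbb E[H_{2k}\cos\theta v]=(-\theta^2)^ke^{-\theta^2/2}$, we find

$$6\,\mathbb E\big|(e^{-i\theta_mv}-1)(e-B_m)\big|^2=10-2g_m(\theta_m^4-7\theta_m^2+5)+\frac{2g_m^2\theta_m^2(3-\theta_m^2)}{1-g_m}.$$

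Since $\sum_{m\ne0}|\hat\sigma_m|^2=1/12$, Parseval's identity gives $\|\chi_1\|^2=2\tau D$, with $D$ as in (2). It also gives $\|\chi_1\|^2\ge\tau^2$.

Finally, put $A=(\Delta-c\tau)e$. From $\langle\Delta,e^2\rangle=c\tau$ and $\langle b,e\rangle=\langle b^\flat,e\rangle=0$ we get

$$\langle\chi_2,e\rangle=-\tfrac12\|A\|^2+\langle A,b^\flat\rangle.$$

From $\langle\chi_1,b\rangle=0$ we get $2\langle A,b\rangle=-\|b-b^\flat\|^2$. Therefore $\|\chi_1\|^2=\|A\|^2-2\langle A,b^\flat\rangle=-2\langle\chi_2,e\rangle$. ∎

**Proposition 1.** *Both $\frac\tau{\sqrt6}W_n^+(x)$ and $-\frac\tau{\sqrt6}W_n^-(-x)$ solve the hierarchy (4).*

*Proof.* For $\psi\in C_c^\infty(\mathbb R)$, set

$$f_r=\psi(\bar x-r)\,e+h\,\psi'(\bar x-r)\,b(y),\qquad f=f_0,\qquad\tilde f=f_{hc\tau}.$$

Then $pf=f$. By (15) and Taylor's formula,

$$\tilde f-S^*f=h\psi'\chi_1+h^2\psi''\chi_2+O(h^3).\tag{17}$$

The function $r\mapsto(f_r^{\otimes n},W_n)$ has period $h$, because $W_n$ is shift invariant. Its derivatives of each order are bounded uniformly in $h$. It is therefore constant up to $O(h^3)$. The same holds for $(f_r^2\otimes f_r^{\otimes(n-2)},W_{n-1})$. So, in (14) with all $f_i=f$ and $n\ge2$, we may replace $f$ by $\tilde f$ in the unstreamed part of $1-S^{\otimes|P|}$.

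We evaluate the terms in turn, writing $W_k^\pm$ for the mode with the chosen sign.

*Partition into singletons.* By (17), the streaming term equals

$$nh^{-1}(\psi'\chi_1\otimes\tilde f^{\otimes(n-1)},W_n)+n(\psi''\chi_2\otimes\tilde f^{\otimes(n-1)},W_n)-\tbinom n2\big((\psi'\chi_1)^{\otimes2}\otimes\tilde f^{\otimes(n-2)},W_n\big)+O(h).$$

The third term tends to zero, because $\chi_1$ is orthogonal to every $e_a$. In the first, replacing $\tilde f$ by $\psi e$ costs $O(\|(1-p)W_n\|)=O(h)$. Lemmas 5–7 and $\epsilon/h=\sqrt2D$ give the limit

$$\pm n\tau D\int(\psi'\otimes\psi^{\otimes(n-1)})\,W_{n+1}^\pm(x_1,x_1,\dots,x_n)\,dx-n\tau D\int(\psi''\otimes\psi^{\otimes(n-1)})\,W_n^\pm\,dx.$$

The term containing $s$ tends to $s\tau D\int\psi^{\otimes n}W_n^\pm$.

*Partitions with $n-1$ blocks.* There are $\binom n2$ of them, and

$$\tilde f^2-(S^*f)^2=2h\psi\psi'e\chi_1+O(h^2).$$

The first-order change of any other factor is proportional to $\chi_1$ and disappears in the limit. By Lemma 7, the total contribution tends to

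$$\pm2n(n-1)\tau D\int(\psi\psi'\otimes\psi^{\otimes(n-2)})\,W_{n-1}^\pm\,dx.$$

This vanishes for $n=2$.

*Other partitions.* These contribute $O(h)$ by Lemma 3.

*Right side.* It tends to $\pm2\sqrt6\,D\int\psi^2$ for $n=2$, and to zero for $n>2$.

Let $V(x)=\int\prod_i\psi(x_i+r)\,dr$. Divide by $n!\,\tau D$ and integrate by parts to obtain

$$\mathfrak d(V,W_n^\pm)\pm\big[\mathfrak a(V,W_{n+1}^\pm)-\mathfrak a(W_{n-1}^\pm,V)\big]=\pm\frac{\sqrt6}\tau\,\mathbf 1_{n=2}\,V(0,0).$$

By polarization, such functions $V$ span a dense subspace of $\mathcal H_n$. Every term is continuous on $\mathcal H_n$ by the trace inequality. Reflection $x\to-x$ reverses the sign of $\mathfrak a$, which completes the proof. ∎

## VI. Crossover function

### A. Uniqueness

**Lemma 8.** *The hierarchy (4) has at most one solution with $|R_n|_s$ polynomially bounded.*

*Proof.* Let $V\in\mathcal H_n$ and $V''\in\mathcal H_{n+1}$. The one-dimensional inequality $\sup|f|^2\le\|f\|\,\|f'\|$ and symmetry give

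$$|\mathfrak a(V,V'')|\le(n+1)^{3/4}s^{-1/4}\,|V|_s\,|V''|_s.\tag{18}$$

Let $(R_n)$ be the difference of two solutions, and put $T_n=\sum_{k\le n}|R_k|_s^2$. Test each level with $R_k$ and add. The sum telescopes to $T_n=-\mathfrak a(R_n,R_{n+1})$.

Summing over $N\le n<2N$ and using (18) gives

$$T_N\le CN^{-1/4}\,T_{2N}.$$

A bound $T_N=O(N^k)$ thus improves to $O(N^{k-1/4})$. After finitely many steps, $T_N\to0$. Since $T_N$ is nondecreasing, it vanishes. ∎

Lemmas 5 and 8 and Proposition 1 show that (4) has a unique such solution, and that the limits $W_n^\pm$ do not depend on the subsequence. Equations (7) and (16) now give

$$\frac\tau\rho\Big[\frac{C_0}2+\sum_{k\ge1}\frac{C_k}{(1+\delta)^k}\Big]\longrightarrow\frac{3\tau}4+3DR(s).\tag{19}$$

### B. Comparison with the exclusion process

Consider simple exclusion on $h\mathbb Z$ at density $1/2$, with jump rates $h^{-2}$ to the right and $h^{-2}+2h^{-3/2}$ to the left. Write $\sigma_x=\pm1$ for an occupied or empty site, and $\mathcal L_h$ for the generator. We use two known facts.

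First, [13] proves the following, with their time equal to $2u$. The correlations $\mathcal S_h(u,x)=\mathbb E[\sigma_x(u)\sigma_0(0)]$ form a probability distribution, which converges weakly to $\mathcal S(u,dx)$. For $1\le m<3$ and $u$ above a fixed constant, its $m$th absolute moment lies between two positive multiples of $u^{2m/3}$, uniformly for $h<1/4$.

Second, let $I=\sum_x\sigma_x\sigma_{x+h}$, and let $Y_h(u)$ be the variance per unit length of $\int_0^uI$. The Green–Kubo identity for exclusion [14,20] is

$$\sum_xx^2\,\mathcal S_h(u,x)=2(1+\sqrt h)\,u+Y_h(u).\tag{20}$$

The Laplace transform of $Y_h$ is $2s^{-2}\langle I,(s-\mathcal L_h)^{-1}I\rangle$, with the inner product taken per unit length.

**Lemma 9.** *As $h\to0$, $\langle I,(s-\mathcal L_h)^{-1}I\rangle\to R(s)$. Moreover, as $s\to\infty$,*

$$R(s)=(2s)^{-1/2}\big(1+O(s^{-1/4})\big).$$

*Proof.* Expand $F=\sum_AF(A)\sigma_A$, where $\sigma_A=\prod_{x\in A}\sigma_x$, and write $F(A)=h^{n/2}F_n(A)$ for $|A|=n$. Put $\partial_xF(B)=F(B\cup\{x+h\})-F(B\cup\{x\})$. Applying the generator to $\sigma_A$ gives

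$$\langle G,-\mathcal L_hF\rangle=\frac{1+\sqrt h}{h^2}\sum_{x,B}\partial_xG(B)\,\partial_xF(B)+\mathfrak a_h(G,F)-\mathfrak a_h(F,G),$$

$$\mathfrak a_h(G,F)=h^{-3/2}\sum_{x,B}\partial_xG(B)\,F(B\cup\{x,x+h\}).$$

The sums are per unit length and run over sets $B$ that avoid $x$ and $x+h$. In terms of the kernels, they are Riemann sums for the gradient part of $\mathfrak d$ and for $\mathfrak a$. Also $\langle I,F\rangle=F_2(0,h)$.

Take $F=(s-\mathcal L_h)^{-1}I$. Then $F_1=0$, by conservation of particles. The sum of $s\|F\|^2$ and the Dirichlet form of $F$ is at most $\langle I,F\rangle$. On a finite ring this is an identity, and the inequality passes to infinite volume at fixed $h$.

Order the points of $A$, subtract $(i-1)h$ from the $i$th one, and extend $F_n$ symmetrically to $(h\mathbb Z)^n$. Adjacent pairs become diagonal points. Each lattice edge comes from an allowed jump, with multiplicity at most $n!$. With lattice derivatives in $|\cdot|_s$, the trace inequality therefore gives

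$$\sum_n|F_n|_s^2\le\langle I,F\rangle=F_2(0,0)\le C|F_2|_s.$$

The kernels are thus bounded in $H^1$ and converge weakly along a subsequence. Their traces converge as well, by the window averaging used in Lemma 6.

Test the resolvent equation with a smooth function of compact support modulo translations. The Riemann sums differ from the full lattice sums only at configurations with additional coinciding points. These have relative volume $O(h)$ and contribute $O(h^{1/2})$ by Cauchy–Schwarz. The limit therefore solves (4). Lemma 8 gives the first claim, together with $\sum_n|R_n|_s^2\le R(s)$.

For the second claim, let $G\in\mathcal H_2$ satisfy $\mathfrak d(V,G)=V(0,0)$ for all $V$. Then

$$|G|_s^2=G(0,0)=\int\frac{dk}{2\pi}\,\frac2{s+2k^2}=(2s)^{-1/2}.$$

Since $R(s)=\mathfrak d(G,R_2)\le|G|_sR(s)^{1/2}$, we have $R(s)\le G(0,0)$. Testing (4) with $G$ gives $R(s)=G(0,0)-\mathfrak a(G,R_3)$. By (18), the last term is $O(s^{-1/4})\,G(0,0)$. ∎

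### C. Time dependence

**Lemma 10.** *Let $Y_k(u)$ be the variances of processes with stationary increments that start at zero. Suppose that their Laplace transforms $\hat Y_k(s)$ converge to a finite $\hat Y(s)$ for every $s>0$, and that $s\hat Y(s)\to0$ as $s\to\infty$. Then $Y_k$ converges locally uniformly to the continuous function with transform $\hat Y$. The same holds for processes on time grids whose spacing tends to zero.*

*Proof.* Stationarity gives

$$\big|Y_k(u)^{1/2}-Y_k(u')^{1/2}\big|\le Y_k(|u-u'|)^{1/2}.$$

In particular, $Y_k(u)\le2Y_k(u+u')+2Y_k(u')$. Averaging over $u'\in[0,r]$ yields

$$\sup_{u\le r}Y_k(u)\le4e^2\,r^{-1}\hat Y_k(1/r).$$

Hence the $Y_k^{1/2}$ are asymptotically equicontinuous, and the $Y_k$ grow at most quadratically, uniformly in $k$. The claim follows from the Arzelà–Ascoli theorem and uniqueness of Laplace transforms. On a grid, replace the average by a sum. ∎

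*Proof of Theorem 1.* By Lemmas 9 and 10, $Y_h(u)$ converges to a continuous function with transform $2R(s)/s^2$. Call it $2u\Phi(u)$.

For (c), the uniform bound on the moment $m=5/2$ lets us pass to the limit in (20) for large $u$. This gives $\int x^2\mathcal S(u,dx)=2u(1+\Phi(u))$. The bounds for $m=2$ then give those on $\Phi$, after increasing $u_0$.

For (b), apply Lemma 10 to $r^{-3/2}\cdot2ru\,\Phi(ru)$ as $r\to0$. The inequality used in its proof is preserved under limits, so the lemma applies. By Lemma 9 the transforms tend to $\sqrt2\,s^{-5/2}$, which is the transform of $\frac83u^{3/2}/\sqrt{2\pi}$.

For (a), set

$$Y(u)=\frac{\tau^2}{\rho t_*L}\,\mathbb E\Big(\sum_{k<n}\mathcal J_k\Big)^2,\qquad n=\lfloor ut_*/\tau\rfloor.$$

We have the identity

$$\sum_nw^n\,L^{-1}\,\mathbb E\Big(\sum_{k<n}\mathcal J_k\Big)^2=\frac w{(1-w)^2}\Big(C_0+2\sum_{k\ge1}w^kC_k\Big).$$

Take $w=e^{-s\tau/t_*}=(1+\delta)^{-1}$, so that $\delta/(\tau Dh^2)\to s$. By (19), the Laplace transform of $Y$ tends to $2s^{-2}[3\tau/4+3DR(s)]$. Lemma 10 gives

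$$Y(u)\to2u\Big[\frac{3\tau}4+3D\,\Phi(u)\Big]$$

locally uniformly. By (1), this is (5). ∎

## VII. Conclusions

We have derived the Green–Kubo conductivity of the dense one-dimensional MPC fluid from its collision rule. One formula contains the kinetic plateau, the crossover and the 1/3 law observed in [5]. The collision time enters only through $\kappa_N$ and $D$, and it drops out of the anomalous term at late times.

The formula also suggests a direct numerical test. If one inserts the KPZ scaling form of $\mathcal S$ [3,21], whose scaling function has variance $0.5105\ldots$, the late-time anomalous term becomes $\kappa_A\simeq1.93\,(\rho t)^{1/3}$. This constant relies on that scaling form and is not part of Theorem 1.

The theorem takes $\rho\to\infty$ before $t/t_*\to\infty$. It does not settle the limit $t\to\infty$ at fixed density, nor the pointwise decay of $C_k$. It concerns equilibrium correlations, so the steady state between thermal walls and the rotation rules used in two and three dimensions require separate arguments.
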